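\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{A short proof of the Noel--West--Wu--Zhu bound\\ on the choice number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Noel, West, Wu, and Zhu proved that a $k$-chromatic graph with $n$ vertices has
choice number at most $\max\{k,\lceil(n+k-1)/3\rceil\}$. Their proof starts
from the theorem of Noel, Reed, and Wu that settled Ohba's Conjecture. We give
a short proof of the bound that assumes only Hall's Theorem. In particular, it
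includes a proof of Ohba's Conjecture.
\end{abstract}

\section{Introduction}

Suppose that each vertex $v$ of a graph $G$ has a set $L(v)$ of colors, called
its \emph{list}. A proper coloring that takes the color of each vertex from its
list is an \emph{$L$-coloring}. If one exists for all lists of size $r$, then
$G$ is \emph{$r$-choosable}; the smallest such $r$ is the \emph{choice number}
$\ch(G)$. These notions are due to Vizing~\cite{Vizing} and to Erd\H{o}s,
Rubin, and Taylor~\cite{ERT}.

The choice number can be far above the chromatic number, but not when there are
few vertices. The following statement was conjectured by Ohba~\cite{Ohba}.

\begin{thm}[Noel, Reed, and Wu~\cite{NRW}]\label{NRW}
A $k$-chromatic graph with at most $2k+1$ vertices is $k$-choosable.
\end{thm}

Our subject is its extension to any number of vertices.

\begin{thm}[Noel, West, Wu, and Zhu~\cite{NWWZ}]\label{main}
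Every $k$-chromatic graph $G$ with $n$ vertices satisfies
\[\ch(G)\le\max\left\{k,\left\lceil\frac{n+k-1}{3}\right\rceil\right\}.\]
\end{thm}

Equality holds for complete multipartite graphs whose parts all have size $3$
(Kierstead~\cite{Kierstead}; see~\cite{KMZ} for another proof), and more
generally when the parts have size $1$ or $3$ (Ohba~\cite{Ohba3}).

The proof in~\cite{NWWZ}, the only one we know of, takes Theorem~\ref{NRW} as
its base. It then merges pairs of nonadjacent vertices until the resulting
lists satisfy Hall's Condition. This involves eight properties of the merges,
separate constructions for parts of sizes $3$ and $4$, and a second application
of Hall's Theorem to choose the last merges. We avoid most of that work by
letting Hall's Condition fail and passing the failure to the induction
hypothesis.

\begin{step}
Partition the vertices into stable sets, called blocks, so that the blocks with
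more than one vertex can receive distinct colors from their lists.
\end{step}

\begin{step}
Take a family of blocks that violates Hall's Condition by the largest amount.
Color everything except the one-vertex blocks of this family, and color those
by induction.
\end{step}

Section~\ref{prelim} explains when Step~2 succeeds. Section~\ref{pairs} treats
lists of size greater than $k$, using one construction that merges at most one
pair in each part. These two sections replace the whole argument
of~\cite{NWWZ}, and a reader who accepts Theorem~\ref{NRW} may stop there.
Section~\ref{ohba} uses Step~2 again to treat lists of size $k$, so
Theorem~\ref{NRW} is not assumed.

Many of the ingredients are borrowed. Step~2 is the device that Noel, Reed, and
Wu~\cite{NRW} use to repair their ``near-acceptable'' colorings; J.~Zhu and
X.~Zhu~\cite{ZZ} also use it for graphs with $2k+2$ vertices. The initial
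reductions in Section~\ref{pairs}, the good pairs in parts of size $4$, the use
of a threshold for merging, and the successive restriction of a violating
family come from~\cite{NWWZ}. Our contribution there is to combine them with
Step~2, which makes the remaining machinery unnecessary. Section~\ref{ohba} is
a condensed form of the argument of~\cite{NRW}, and its main ideas are theirs.
It is shorter because it constructs only one near-acceptable coloring, needs no
maximal list assignment, and ends with a direct count.

\section{Preliminary Reductions}\label{prelim}

For a complete multipartite graph $H$, let $n(H)$ and $k(H)$ be its numbers of
vertices and parts. Call $H$ \emph{$r$-light} if
\[k(H)\le r\qquad\text{and}\qquad n(H)+k(H)\le 3r+1.\]
A $k$-chromatic graph is a spanning subgraph of a complete $k$-partite graph.
Theorem~\ref{main} therefore follows once we show that, for every integer $r$,
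all $r$-light graphs are $r$-choosable.

\begin{rem}\label{min}
Suppose otherwise, and let $G$ have the fewest vertices among graphs that, for
some $r$, are $r$-light but not $r$-choosable. For the rest of the paper, fix
$G$, $r$, and lists $L(v)$ of size exactly $r$ that admit no $L$-coloring. Let
$n=n(G)$ and $k=k(G)$, and let $C$ be the union of the lists.
\end{rem}

\begin{lem}\label{common}
No color lies in all the lists on a part of size at least $2$. If $r>k$, then
no color lies in three lists on one part.
\end{lem}

\begin{proof}
Otherwise, let $X$ be the part or the set of three vertices, respectively. In
either case $G-X$ is $(r-1)$-light. Use the common color on $X$, delete it from
the other lists, and color $G-X$ by minimality.
\end{proof}

A \emph{system of distinct representatives} (SDR) of a family of sets is a
choice of one element from each set, with no element chosen twice. We use
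Hall's Theorem~\cite{Hall} in its defect form: if every $j$ of $N$ given finite
sets have at least $j-d$ elements in their union (for all $j$, with $d\ge0$
fixed), then some $N-d$ of the sets have an SDR. This follows from the usual
case $d=0$ by adding the same $d$ new elements to every set.

\begin{defn}
The \emph{list} of a nonempty stable set $B$ is $L(B)=\bigcap_{v\in B}L(v)$. A
\emph{merging} is a partition $\Pi$ of $V(G)$ into stable sets, called
\emph{blocks}, such that the lists of the blocks of size at least $2$ have an
SDR. Those blocks are \emph{merged}, and the others are \emph{single}. For
$S\subseteq\Pi$, let $U(S)=\bigcup_{B\in S}L(B)$, let $\ell(S)$ be the number
of merged blocks in $S$, and let $H(S)$ be the subgraph of $G$ induced by the
single blocks in $S$.
\end{defn}

\begin{lem}\label{key}
If $\Pi$ is a merging and $S\subseteq\Pi$ maximizes $|S|-|U(S)|$, then
$|S|>|U(S)|\ge r$. Moreover, either $H(S)=G$ or $H(S)$ is not
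$(r-\ell(S))$-light.
\end{lem}

\begin{proof}
An SDR for the lists of all blocks would be an $L$-coloring, so $|S|>|U(S)|$ by
Hall's Theorem. Since the merged blocks have an SDR, $S$ contains a single
block, and hence $|U(S)|\ge r$.

The choice of $S$ gives $|U(T)-U(S)|\ge|T|$ for all $T\subseteq\Pi-S$. By
Hall's Theorem, we can give the blocks outside $S$ distinct colors from their
lists, using no color of $U(S)$. Next give the merged blocks in $S$ distinct
colors from their lists; these $\ell(S)$ colors lie in $U(S)$. Only $H(S)$
remains. Its lists are contained in $U(S)$, so each still has at least
$r-\ell(S)$ unused colors. If $H(S)\ne G$ and $H(S)$ is $(r-\ell(S))$-light,
then minimality completes an $L$-coloring of $G$.
\end{proof}

The first consequence is a known one~\cite{Kierstead,RS,NRW}, often called the
Small Pot Lemma.

\begin{cor}\label{pot}
We have $|C|<n$, and there is an injection $h\colon C\to V(G)$ with
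$c\in L(h(c))$ for all $c\in C$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{key} with all blocks single. Induced subgraphs of $G$ are
$r$-light, so $H(S)=G$. Thus the maximum of $|S|-|U(S)|$ equals $n-|C|$ and is
positive. By the defect form of Hall's Theorem, some $|C|$ of the lists have an
SDR, which must use every color.
\end{proof}

\begin{cor}\label{tool}
If a merging $\Pi$ has a merged block, then some $S\subseteq\Pi$ satisfies
$|S|>|U(S)|\ge r$ and has the following property: if the blocks of $S$ cover at
most $2r+1$ vertices, then $\ell(S)+k(H(S))>r$.
\end{cor}

\begin{proof}
Take $S$ as in Lemma~\ref{key}, and write $H=H(S)$ and $\ell=\ell(S)$. Since
$\Pi$ has a merged block, $H\ne G$. If $S$ covers at most $2r+1$ vertices, then
$n(H)\le2(r-\ell)+1$. If also $k(H)\le r-\ell$, then $H$ is $(r-\ell)$-light,
which is impossible.
\end{proof}

\section{Lists of Size Greater Than $k$}\label{pairs}

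In this section we assume $r>k$, and we put $s=r-k$.

\begin{lem}\label{four}
A largest part of $G$ has size $3$ or $4$.
\end{lem}

\begin{proof}
Let $a$ be its size, so $n\le ak$. If $a\le2$, then its lists are disjoint by
Lemma~\ref{common}, and $|C|\ge ar\ge n$, contrary to Corollary~\ref{pot}.
Since each color lies in at most two of its lists, $ar\le2|C|\le2(n-1)$. Hence
\[6(n-1)\ge 3ar\ge a(n-1)+ak>(a+1)(n-1),\]
and $a\le4$.
\end{proof}

Call the parts of size $3$ or $4$ \emph{big}, and let $m$ be their number. Then
\begin{equation}\label{count}
2(k+m)\le3r+1\qquad\text{and}\qquad n-m\le2r.
\end{equation}
The first inequality follows from $n\ge k+2m$. For the second, parts of sizes
$1,2,3,4$ contribute $1,2,2,3$ to $n-m$ and $2,3,4,5$ to $n+k$, so
$n-m\le\frac23(n+k)<2r+1$.

A \emph{pair} is a set $xy$ of two vertices in one part. By Lemma~\ref{common},
the list of a pair is disjoint from the list of any other pair or any third
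vertex in that part. For distinct $x,y,z$ in one part, we thus have
\begin{equation}\label{triple}
|L(x)\cup L(y)\cup L(z)|=3r-|L(xy)|-|L(xz)|-|L(yz)|.
\end{equation}

\begin{defn}
For a big part $A$, let $\lambda(A)$ be the largest size of the list of a pair
in $A$. A pair $P\subseteq A$ is \emph{good} if $|A|=3$, or if $|A|=4$ and
$|L(P)|\ge|L(A-P)|$.
\end{defn}

Note that a pair attaining $\lambda(A)$ is good.

\begin{lem}\label{good}
If $A$ is big, then $3\lambda(A)\ge3r-n+1$, and the lists of the good pairs in
$A$ together contain at least $k$ colors.
\end{lem}

\begin{proof}
Take three vertices of $A$. By~\eqref{triple} and $|C|<n$, the list sizes of
the three pairs among them sum to at least $3r-n+1$, which is at least $k$.
Replacing each of these pairs that is not good by its complement in $A$ yields
three distinct good pairs and does not decrease the sum.
\end{proof}

\begin{const}\label{merge}
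Index the big parts as $A_1,\dots,A_m$ so that $\lambda_1\ge\dots\ge\lambda_m$,
where $\lambda_i=\lambda(A_i)$. Let $t$ be the largest index such that
$3\lambda_t\ge3r-n+t$; the index $1$ qualifies by Lemma~\ref{good}. We claim
that
\begin{equation}\label{thresh}
\lambda_t\ge t-s,\qquad\text{and}\qquad
3\lambda_j\le3r-n+t\ \text{ for }j>t.
\end{equation}
The second statement holds by the choice of $t$. For the first,
$3\lambda_t\ge k+t-1$, while $3(t-s)=3(k+t)-3r\le k+t+1$ by~\eqref{count}. Thus
$\lambda_t\ge t-s-\frac23$, and $\lambda_t$ is an integer.

For $i=1,\dots,t$ in turn, choose a good pair $P_i\subseteq A_i$ and a color in
$L(P_i)$ not chosen before, requiring $|L(P_i)|=\lambda_i$ when $i\le t-s$.
This is possible for $i\le t-s$ because $\lambda_i\ge t-s\ge i$, and for larger
$i$ by Lemma~\ref{good}, because $k\ge i$. Let $\Pi$ be the merging whose
merged blocks are $P_1,\dots,P_t$. It has $n-t$ blocks.
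\end{const}

\begin{lem}\label{shape}
If $S\subseteq\Pi$ and $|U(S)|<|S|$, then $S$ has at most two blocks from each
part. Furthermore, for $i\le t-s$ it does not contain both $P_i$ and another
block from $A_i$.
\end{lem}

\begin{proof}
Write $U=U(S)$. If $S$ has three blocks from some $A_j$ with $j>t$, then
\eqref{triple} and~\eqref{thresh} give $|U|\ge3r-3\lambda_j\ge n-t\ge|S|$, a
contradiction. Hence $S$ has at most $|A|-1$ blocks from each big part $A$, and
$|U|<|S|\le n-m\le2r$.

The two lists on a part of size $2$ contain $2r$ colors in all. If $i\le t$ and
$A_i=P_i\cup\{x,y\}$ has size $4$, then the lists of its three blocks contain
$|L(P_i)|+2r-|L(xy)|$ colors, which is at least $2r$ since $P_i$ is good.
Neither of these families can be contained in $S$. Therefore $S$ has at most
two blocks from each big part and at most one from each other part. In
particular, $|S|\le k+m$.

Now suppose that $S$ contains $P_i$ and another block from $A_i$, where
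$i\le t-s$. Then
\[|U|\ge r+\lambda_t\ge r+t-s=k+t.\]
Thus $|S|>k+t$, so $S$ has two blocks from some $A_j$ with $j>t$. This gives
\[|U|\ge2r-\lambda_j\ge2r-\lambda_t.\]
Adding the bounds $r+\lambda_t$ and $2r-\lambda_t$ yields $2|U|\ge3r$. Hence
$2(k+m)\ge2|S|\ge3r+2$, contrary to~\eqref{count}.
\end{proof}

Apply Lemma~\ref{shape} to the family $S$ given by Corollary~\ref{tool}. At
most $s$ parts have both a merged block and a single block in $S$. Each such
part has three vertices covered by $S$ and contributes $2$ to
$\ell(S)+k(H(S))$. Every other part has at most two vertices covered and
contributes at most $1$. Thus $S$ covers at most $2k+s\le2r$ vertices, and
$\ell(S)+k(H(S))\le k+s=r$. This contradicts Corollary~\ref{tool}, so $r>k$ is
impossible.

\section{Lists of Size $k$}\label{ohba}

We now have $r=k$, and hence $n\le2k+1$. A \emph{singleton} is a vertex that
forms a part by itself. Let $k_1$ be the number of singletons, let $b=k-k_1$,
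and let $\gamma=n-|C|$. Since $n>|C|\ge k$, both $b$ and $\gamma$ are positive.
Let $G'$ be the subgraph induced by the $b$ parts of size at least $2$. It has
at most $k+b+1$ vertices.

\begin{lem}\label{greedy}
For any set $F$ of $k$ colors, $G'$ has a partial $L$-coloring in which the
number of uncolored vertices plus the number of colors used from $F$ is at most
$b$.
\end{lem}

\begin{proof}
Using only colors outside $F$, properly color as many vertices of $G'$ as
possible from their lists, say $M$ of them. Subject to this, maximize the
number of parts having a colored vertex. If $M>k$, then we are done, so assume
$M\le k$.

Let $A$ be a part of $G'$, and let $R_A$ be its set of uncolored vertices. By
the maximality of $M$, a color $c\notin F$ lies in no list on $R_A$ if it is
unused or is used on $A$. Otherwise, the number of lists on $R_A$ containing
$c$ is at most the number of vertices colored $c$, since we could move $c$ to
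$R_A$. As $|L(v)|=|F|$ for all $v$, summing over $c$ gives
\begin{equation}\label{miss}
\sum_{v\in R_A}|F-L(v)|=\sum_{v\in R_A}|L(v)-F|\le M-|A-R_A|.
\end{equation}

We claim that every part of $G'$ has a colored vertex. Suppose that $R_A=A$. By
Lemma~\ref{common}, the left side of~\eqref{miss} is at least $k$. Hence $M=k$
and equality holds, so any used color can be moved to $A$ without changing $M$.
By the second maximization, no part receives two colors. Lemma~\ref{common}
then leaves an uncolored vertex in each part of $G'$. There are at most $b+1$
uncolored vertices, so $|A|=2$. The two lists on $A$ are disjoint, so equality
in~\eqref{miss} means that each used color appears on just one vertex. Now
$M\le b-1<k$, a contradiction.

Let $e=k+1-M$; at most $b+e$ vertices of $G'$ are uncolored. By~\eqref{miss}
and the claim, the lists on any nonempty $R_A$ have at least $e$ common colors
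in $F$. We can therefore color any $e$ or fewer of the sets $R_A$, using one
color of $F$ on each. If at least $e$ of these sets have two or more vertices,
then color $e$ such sets; the quantity to be bounded drops by at least $e$.
Otherwise, color all sets $R_A$ having two or more vertices; each of the $b$
parts then contributes at most $1$.
\end{proof}

\begin{lem}\label{setU}
For any set $J\subseteq C$ of $b$ colors, there is a set $U\subseteq C$ with
$|U|\ge k$ such that

\textup{(a)} $J\not\subseteq U$,

\textup{(b)} each color outside $U$ lies in at most $2k-|U|$ lists, and

\textup{(c)} all but at most $\gamma-1$ singletons have their lists contained
in $U$.
\end{lem}

\begin{proof}
Each list has at least $k_1$ colors outside $J$, so we can choose distinct
colors $c_v\in L(v)-J$ for the singletons $v$. Apply Lemma~\ref{greedy} to the
set $F$ consisting of $J$ and these $k_1$ colors. Give each singleton $v$ the
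color $c_v$ if that color is not used on $G'$. By the bound in
Lemma~\ref{greedy}, the number of uncolored vertices of $G$ is now at most the
number of unused colors in $J$. Give them distinct unused colors from $J$,
ignoring their lists. We obtain a proper coloring $f\colon V(G)\to C$ such that
\begin{equation}\label{near}
\text{if $f(v)\notin L(v)$, then $f(v)\in J$ and no other vertex has color
$f(v)$.}
\end{equation}

Among the proper colorings satisfying~\eqref{near}, choose $f$ to maximize the
number of colors $c$ with $f(h(c))=c$, where $h$ is given by
Corollary~\ref{pot}. Every color $c\in C$ is used, since otherwise we could
recolor $h(c)$ with $c$. By~\eqref{near}, the color classes of $f$ form a
merging. It has $n-\gamma$ blocks, so at least one and at most $\gamma$ of them
are merged. Take $S$ from Corollary~\ref{tool}, and let $U=U(S)$, so that
$|S|>|U|\ge k$.

If $J\subseteq U$, then by~\eqref{near} the blocks of $S$ have distinct colors
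in $U$, contrary to $|S|>|U|$. This proves (a). A color outside $U$ is missing
from the list of some vertex in each block of $S$. It thus lies in at most
$n-|S|\le2k-|U|$ lists, which proves (b). Finally, $n\le2k+1$, so
Corollary~\ref{tool} gives $k(H(S))>k-\ell(S)\ge k-\gamma$. Hence at most
$\gamma-1$ singletons lie outside $H(S)$, which proves (c).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Call a color \emph{frequent} if it lies in the lists of at least $\gamma$
singletons. Order $C$ with the frequent colors first, followed by the others in
nonincreasing order of the number of lists containing them. Let $J$ consist of
the first $b$ colors, take $U$ from Lemma~\ref{setU}, and write $|U|=k+y$,
where $y\ge0$. We obtain two incompatible bounds on $y$.

By (a), some color of $J$ is outside $U$. It is not frequent, by (c), and it
lies in at most $k-y$ lists, by (b). By the ordering, every color after the
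first $b-1$ also has these two properties. Each of the first $b-1$ colors lies
in at most $n-b\le k+k_1+1$ lists, by Lemma~\ref{common}. Summing the list
sizes gives
\[nk\le(b-1)(k+k_1+1)+(|C|-b+1)(k-y).\]
Since $n=|C|+\gamma$, this is equivalent to
\begin{equation}\label{upper}
\gamma k+(|C|-b+1)\,y\le(b-1)(k_1+1).
\end{equation}

Next, let $q$ be the number of singletons whose lists are contained in $U$.
Each of these $q$ lists omits exactly $y$ colors of $U$. At least
$k-(b-1)=k_1+1$ colors of $U$ are not frequent, and each of them is omitted by
at least $q-\gamma+1$ of these lists. If $q\ge\gamma$, then
$qy\ge(k_1+1)(q-\gamma+1)$, and $q\le k_1$ gives $y\ge q-\gamma+1$. The last
inequality is trivial when $q<\gamma$. Since $q\ge k_1-\gamma+1$ by (c), we
conclude that
\begin{equation}\label{lower}
2\gamma+y\ge k_1+2.
\end{equation}

Suppose that some part has size $2$. Its lists are disjoint, so $|C|=2k$ and
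$\gamma=1$. Now~\eqref{lower} gives $y\ge k_1$, and the left side
of~\eqref{upper} is at least $k(k_1+1)$. This is impossible, since $b-1<k$.

Hence no part has size $2$, and $k_1+3b\le n\le2k+1$, which gives
$b-1\le k_1$. It follows that $k>2(b-1)$ and $|C|-b+1\ge k_1+1>b-1$. The left
side of~\eqref{upper} therefore exceeds $(b-1)(2\gamma+y)$, which is at least
$(b-1)(k_1+2)$ by~\eqref{lower}. This contradicts~\eqref{upper}, so the
counterexample in Remark~\ref{min} does not exist.
\end{proof}

\end{document}
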